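\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\check{G}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ori}{\operatorname{or}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\odd}{\mathrm{odd}}

\theoremstyle{plain}
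\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[thm]{Example}

\title[Coinvariants of medium algebras in all types]{Coinvariants of medium algebras in all types and real affine Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elkner has identified coinvariant algebras of Hausel's medium algebras, modulo torsion, with the equivariant cohomology of fixed loci in affine Schubert varieties, under hypotheses that exclude type $A_{2n}$. We obtain such an identification for every reductive group and every finite order automorphism of type $\pm1$. The main step is a proof of Elkner's conjecture on the cohomology of real affine Schubert varieties of $\PGL_{2n+1}$, which we establish over $\Z[1/2]$. We also disprove Elkner's conjecture on the absence of torsion, and determine for the classical groups exactly which weights satisfy it.
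\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Medium algebras and their coinvariants}
Let $G$ be a connected complex reductive group with Lie algebra $\g$ and Langlands dual $\cG$. Let $V^\lambda$ be the irreducible representation of highest weight $\lambda$, with set of weights $\wt(\lambda)$. The equivariant polynomial maps $\g\to\g$ generate a commutative $\C[\g]^G$-subalgebra $\M^\lambda(\g)$ of $(\C[\g]\otimes\End V^\lambda)^G$. This is the \emph{medium algebra} of Hausel \cite{Ha}, who also found the isomorphism
\begin{equation}\label{eq:MA}
\M^\lambda(\g)\cong H^*_{\cG}(X_\lambda),\qquad X_\lambda:=\Gr_{\cG}^{\le\lambda}(\C),
\end{equation}
with the equivariant cohomology of an affine Schubert variety.

A class $a\in\Out(G)$ fixing the isomorphism class of $V^\lambda$ and a sign $\zeta=\pm1$ determine an automorphism $\iota=\iota_{a,\zeta}$ of $\M^\lambda(\g)$, said to be of \emph{type $\zeta$}. Its fixed point scheme is the spectrum of the \emph{coinvariant algebra}
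\[
\M^\lambda(\g)_\iota=\M^\lambda(\g)/(x-\iota(x)\mid x\in\M^\lambda(\g)).
\]
This is a finite module over the polynomial ring $\C[\g]^G_\iota$. We write $(\M^\lambda(\g)_\iota)_\tf$ for its quotient by the torsion submodule.

Coinvariants were studied for the related big algebras by Zveryk \cite{Zv}, and for minuscule $\lambda$ by Elkner \cite{E2}. For general $\lambda$, the main theorem of \cite{E1} (Theorems C.1 and C.2 there) gives isomorphisms
\begin{equation}\label{eq:main}
\C[\g]^G_\iota\cong H^*_{\cG^{\sigma\circ}}(\pt),
\qquad
(\M^\lambda(\g)_\iota)_\tf\cong H^*_{\cG^{\sigma\circ}}(X_\lambda^\sigma).
\end{equation}
Here $\sigma$ is a pinning-preserving automorphism of $\cG$ if $\zeta=1$. If $\zeta=-1$, it is a \emph{quasi-anisotropic} real structure, meaning one with pinning-preserving Cartan involution. That theorem has three restrictions:
\begin{enumerate}
\item for $\zeta=-1$, the real Lie algebra must have no summand $\mathfrak{sl}_{2n+1}(\R)$;
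\item for $\zeta=1$, no power of $\sigma$ may restrict to a nontrivial automorphism of a summand $\mathfrak{sl}_{2n+1}(\C)$;
\item for $\zeta=-1$, one needs $a^2=1$.
\end{enumerate}
The first of these excludes, for example, the automorphism $(-1)^{\deg}$ of every medium algebra of $\mathfrak{sl}_3$.

\subsection{Main results}
We remove all three restrictions.

\begin{introthm}[See Theorem \ref{thm:main}]\label{A}
Let $G$ be any connected complex reductive group, let $a\in\Out(G)$ have finite order, and let $\zeta=\pm1$. There is an automorphism $\sigma$ of $\cG$, holomorphic for $\zeta=1$ and antiholomorphic for $\zeta=-1$, with the following property. For every $\lambda$ for which $\iota=\iota_{a,\zeta}$ is defined, \eqref{eq:MA} identifies $\iota$ with $\sigma^*$, and restriction induces the isomorphisms \eqref{eq:main}. If $\zeta=-1$ and $a^2=1$, one can take for $\sigma$ any quasi-anisotropic real structure in the corresponding inner class.
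\end{introthm}

Thus \cite[Thm.~C.2]{E1} holds without restriction (1), as was expected there. Restriction (2) cannot be dropped for pinning-preserving $\sigma$, whose fixed locus may be disconnected. It disappears once $\sigma$ is replaced by an automorphism of order four in the same inner class. In particular, the type $+1$ coinvariants for $\mathfrak{sl}_{2n+1}$ are, modulo torsion, medium algebras of $\mathfrak{so}_{2n+1}$ (Corollary \ref{cor:so}).

Most of the work goes into (1), which rests on the following topological result.

\begin{introthm}[See Theorem \ref{thm:D}]\label{B}
Let $\lambda$ be a dominant coweight of $\PGL_{2n+1}$. The restriction map
\[
H^*(\Gr_{\PGL_{2n+1}}(\R),\Z[1/2])\longrightarrow H^*(\Gr^{\le\lambda}_{\PGL_{2n+1}}(\R),\Z[1/2])
\]
is surjective. Its target is free and concentrated in degrees divisible by four. Its rank is the number of elements of $\wt(\lambda)$ fixed by the longest Weyl group element $w_0$.
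\end{introthm}

The assertions on surjectivity and rank, with rational coefficients, form \cite[Conj.~D]{E1}. A verification for $n=1$ is reported there.

It is natural to ask next when the torsion-free quotient in \eqref{eq:main} can be omitted. A quasi-anisotropic real structure without summands $\mathfrak{sl}_{2n+1}(\R)$ is said to be of \emph{splitting rank}. For these, \cite[Conj.~E]{E1} predicts that $\M^\lambda(\g)_\iota$ is torsion-free whenever $\sigma(\lambda)=\lambda$. This is false, and the next theorem describes what happens for the three noncompact families with $\g$ simple.

\begin{introthm}[See Theorem \ref{thm:torsion}]\label{C}
Let $\iota$ correspond to a real structure $\sigma$ of splitting rank, and let $\sigma(\lambda)=\lambda$.
\begin{itemize}
\item[(i)] For $\mathfrak{sl}_n(\mathbb H)$, where $\lambda=\sum_j k_j\varpi_{2j}$, the algebra $\M^\lambda(\g)_\iota$ is torsion-free if and only if $k_ik_j=0$ whenever $|i-j|\ge2$.
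\item[(ii)] For $\mathfrak{so}_{2n-1,1}$, where $\lambda=k\varpi_1$, it is always torsion-free.
\item[(iii)] For $\mathfrak e_{6(-26)}$, where $\lambda=k\varpi_1+l\varpi_6$, it has torsion whenever $k+l\ge3$.
\end{itemize}
\end{introthm}

The first counterexample in (i) is $\g=\mathfrak{sl}_8$, $\lambda=\varpi_2+\varpi_6$; see Example \ref{ex:sl8}. In (iii), the minuscule cases $k+l\le1$ are torsion-free by \cite[Thm.~1.2]{E2}. We do not decide the three remaining weights, those with $k+l=2$.

\subsection{Comments on methods}
For groups of splitting rank, all Iwahori cells of the real affine Grassmannian have even dimension; this is the setting of O'Brien \cite{OB}. For $\PGL_{2n+1}(\R)$ there are nonzero cellular differentials, studied by Kocherlakota \cite{Ko}. Passing to the coarser stratification by orbits does not remove them. Already for $\lambda=(2,0,-2)$, the open orbit has compactly supported rational cohomology in degree five. For minuscule $\lambda$ there is only one orbit, a real Grassmannian, whose cohomology is well known (see \cite{He,HMW}).

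We avoid computing differentials. Instead we shrink the weight polytope by one Weyl orbit of faces at a time. The piece removed is a vector bundle over a space induced from a Levi subgroup, which permits an induction over all $\GL_m(\R)$. For even $m$ the coefficients must be twisted by the determinant line bundle. Odd classes could then appear, but they are torsion in equivariant cohomology, and this forces them to extend to arbitrarily large Schubert varieties. They therefore vanish, since the twisted cohomology of the whole affine Grassmannian is zero.

To deduce Theorem \ref{A} we follow the plan of \cite{E1}, inspired there by \cite{Zv}: prove surjectivity, then compare generic ranks. We make the comparison by equivariant localisation, which is insensitive to the type. The torsion in Theorem \ref{C} is detected by comparing the smallest real and complex cells missing from $X_\lambda$.

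\subsection{Structure of the article}
\S\ref{sec:prelim} states the results we quote. Theorems \ref{B}, \ref{A} and \ref{C} are proved in \S\ref{sec:real}, \S\ref{sec:coinv} and \S\ref{sec:torsion}, respectively. Appendix \ref{app} contains two estimates of cell dimensions used in \S\ref{sec:torsion}.

\subsection{Conventions}
Outside \S\ref{sec:real}, cohomology has complex coefficients unless stated otherwise. A superscript $\sigma$ denotes fixed points, a subscript $\sigma$ denotes the coinvariant ring of $\sigma^*$, and $\circ$ denotes an identity component. We write $x_+=\max(x,0)$. A graded module is \emph{even} or \emph{odd} if it is concentrated in degrees of that parity.

\section{Preliminaries and setting}\label{sec:prelim}

\subsection{Cells}\label{ss:cells}
We use the following facts from \cite{Mi}; see also \cite[\S2 and \S4.3]{E1}. The affine Grassmannian $\Gr=\Gr_{\cG}(\C)$ is a CW complex whose cells are the Iwahori orbits, indexed by coweights. Each component has finitely many cells in each dimension. For dominant $\mu$, the orbit $\Gr^\mu$ is the union of the cells indexed by the Weyl orbit of $\mu$, and $X_\lambda=\bigcup_{\mu\le\lambda}\Gr^\mu$. The smallest cell in $\Gr^\mu$ has real dimension $2f(\mu)$, where
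\begin{equation}\label{eq:f}
f(\mu)=\sum_{\alpha>0}(\langle\alpha,\mu\rangle-1)_+ .
\end{equation}

If $\sigma$ is a real structure, then $\Gr^\sigma$ is the real affine Grassmannian. It is again a CW complex, with cells indexed by the $\sigma$-fixed coweights of a maximally split maximal torus. For $\mu$ dominant and $\sigma$-fixed, the smallest cell in $(\Gr^\mu)^\sigma$ has dimension $f(\mu)$. If $\sigma$ is of splitting rank, all cells have even dimension.

Finally, by the theorem of Quillen and Mitchell \cite[\S5]{Mi}, $\Gr_{\SL_m}(\R)$ is homotopy equivalent to the based loop space $\Omega(\SU(m)/\SO(m))$.

\subsection{Medium algebras}
If $\eta$ represents $a$, then $\iota_{a,\zeta}$ sends an equivariant map $u\colon\g\to\g$ to $x\mapsto\eta(u(\zeta\eta^{-1}x))$. In particular $\iota_{a,-1}=\iota_{a,1}\iota_{1,-1}$.

\begin{thm}[{\cite{Gi}, \cite{Ha}, \cite[\S3]{E1}}]\label{thm:quote1}\leavevmode
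\begin{itemize}
\item[(i)] Under \eqref{eq:MA}, $\iota_{a,1}$ is induced by any automorphism of $\cG$ in the class $a^{-1}\in\Out(G)\cong\Out(\cG)$, and $\iota_{1,-1}$ is induced by a split real structure.
\item[(ii)] Let $\g$ be semisimple and $e\in\g$ regular nilpotent. Evaluation at $e$ identifies $H^*(X_\lambda)$ with the image of $U(\g_e)$ in $\End V^\lambda$.
\end{itemize}
\end{thm}

Inner automorphisms act trivially on equivariant cohomology. By (i), each pair $(a,\zeta)$ therefore determines an inner class of automorphisms $\sigma$ of $\cG$, holomorphic or antiholomorphic according to $\zeta$, with $\sigma^*=\iota_{a,\zeta}$.

\begin{thm}[{\cite[\S5.2]{E1}}]\label{thm:quote2}
Let $H$ be a simple complex group of adjoint type.
\begin{itemize}
\item[(i)] If $\theta$ is a pinning-preserving automorphism of $H$, restriction induces an isomorphism $H^*_H(\pt)_\theta\cong H^*_{H^{\theta\circ}}(\pt)$.
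\item[(ii)] Let $s$ be a quasi-anisotropic real structure of $H$, or a pinning-preserving automorphism other than an outer one in type $A_{2n}$. If $C$ is a component of $\Gr_H$ with $C^s\ne\emptyset$, restriction induces an isomorphism $H^*(C)_s\cong H^*(C^s)$.
\end{itemize}
\end{thm}

Part (ii) includes the case of $\PGL_{2n+1}(\R)$.

\section{Real affine Schubert varieties of general linear groups}\label{sec:real}

Throughout this section, coefficients lie in a field $\Bbbk$ of characteristic different from $2$, unless indicated.

\subsection{Lattices and almost dominant coweights}
Put $\cO=\R[[t]]$ and $V=\R^m$, with basis $e_1,\dots,e_m$. We identify $\Gr_{\GL_m}(\R)$ with the space of $\cO$-lattices in $V((t))$, and let $\mu\in\Z^m$ label $L_\mu=\bigoplus_b t^{-\mu_b}\cO e_b$. Passing to dual lattices gives the opposite sign convention. Every lattice lies in $\GL_m(\cO)L_\mu$ for a unique dominant $\mu$, called its \emph{type}.

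For $\gamma\in\Z^m$ write $\gamma_{\le i}=\gamma_1+\dots+\gamma_i$ and $|\gamma|=\gamma_{\le m}$. Then $\mu\le\gamma$ means that $|\mu|=|\gamma|$ and $\mu_{\le i}\le\gamma_{\le i}$ for all $i$. The components of $\Gr_{\GL_m}(\R)$ are indexed by $|\mu|$. Each is a translate of $\Gr_{\SL_m}(\R)$ and maps homeomorphically onto a component of $\Gr_{\PGL_m}(\R)$.

For any $\gamma\in\Z^m$, dominant or not, we set
\[
Y_\gamma=\{L\mid \operatorname{type}(L)\le\gamma\}.
\]
This is a finite subcomplex, stable under $\SO(m)$. For dominant $\gamma$ it is the real affine Schubert variety.

\begin{defn}
We call $\gamma$ \emph{almost dominant} if $\gamma_b\ge\gamma_c-1$ for all $b<c$.\footnote{The same condition appears in Broer's vanishing theorem \cite{Br}.} A \emph{step at $i$} replaces $\gamma$ by $\gamma-\alpha_i$, where $\alpha_i=e_i-e_{i+1}$. It is allowed when $\gamma_i>\gamma_{i+1}$.
\end{defn}

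\begin{lem}\label{lem:steps}
Let $\gamma$ be almost dominant, with dominant rearrangement $\gamma^+$.
\begin{itemize}
\item[(i)] Steps preserve almost dominance, and every sequence of steps is finite. If $\gamma$ allows no step, then $Y_\gamma$ is empty or a point.
\item[(ii)] From every dominant $\lambda\ge\gamma^+$ there is a sequence of steps to $\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) A step at $i$ lowers $\gamma_b-\gamma_c$, for $b<c$, only if $b=i$ or $c=i+1$. For $c>i+1$ we have $(\gamma_i-1)-\gamma_c\ge\gamma_{i+1}-\gamma_c\ge-1$. The case $b<i$ is symmetric, and $(\gamma_i-1)-(\gamma_{i+1}+1)\ge-1$.

A step lowers $\gamma$ in the dominance order and does not increase its Euclidean norm, so sequences of steps are finite. If no step is allowed, any dominant $\mu\le\gamma$ satisfies $\mu_1\le\gamma_1\le\gamma_m\le\mu_m$ and is therefore constant.

(ii) If $\gamma_i<\gamma_{i+1}$, exchanging these entries gives $\gamma+\alpha_i$, which is almost dominant and allows a step at $i$. Hence $\gamma$ is reached from $\gamma^+$. Next let $\delta=\gamma^++\sum c_i\alpha_i$ with $c_i\ge0$ not all zero. Since $\sum c_i\langle\alpha_i,\delta-\gamma^+\rangle>0$, some $i$ has $c_i>0$ and $\langle\alpha_i,\delta\rangle>0$. The step at $i$ is allowed and stays above $\gamma^+$. So $\gamma^+$ is reached from $\lambda$.
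\end{proof}

\subsection{The geometry of a step}
Let $\D$ be the determinant line bundle, with fibre $\det(L/t^NL_0)$ for $N\gg0$. As an $\SO(m)$-equivariant real line bundle it does not depend on $N$.

Suppose $\gamma_i>\gamma_{i+1}$. Write $\gamma=(\gamma',\gamma'')\in\Z^i\times\Z^{m-i}$ and $V=V'\oplus V''$ accordingly. Let $K_i=S(\mathrm O(i)\times \mathrm O(m-i))$, and let $\D',\D''$ be the determinant bundles for $V',V''$.

\begin{lem}\label{lem:bundle}
There is a $K_i$-equivariant vector bundle $E$ over $Y_{\gamma'}\times Y_{\gamma''}$, of rank
\begin{equation}\label{eq:d}
d=(m-i)|\gamma'|-i|\gamma''|-i(m-i),
\end{equation}
and an $\SO(m)$-equivariant homeomorphism $Y_\gamma\setminus Y_{\gamma-\alpha_i}\cong\SO(m)\times^{K_i}E$. On the zero section, the underlying real line bundles satisfy
\[
\D\cong\D'\boxtimes\D'',\qquad \det E\cong(\D')^{\otimes(m-i)}\boxtimes(\D'')^{\otimes i}.
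\]
\end{lem}

\begin{proof}
Put $U=Y_\gamma\setminus Y_{\gamma-\alpha_i}$. The types occurring in $U$ are the dominant $\mu\le\gamma$ with $\mu_{\le i}=\gamma_{\le i}$. These are exactly the pairs $(\mu',\mu'')$ of dominant coweights with $\mu'\le\gamma'$ and $\mu''\le\gamma''$, because any such pair satisfies
\begin{equation}\label{eq:gap}
\mu_i\ge\gamma_i>\gamma_{i+1}\ge\mu_{i+1}.
\end{equation}

For $L=gL_\mu\in U$ with $g\in\GL_m(\cO)$, the lattice $t^{\gamma_{\le i}}\bigwedge^iL$ lies in $\bigwedge^iL_0$. By \eqref{eq:gap}, its reduction modulo $t$ is the line $\bigwedge^i(g(0)V')$. Thus $\pi(L)=g(0)V'$ defines a continuous equivariant map from $U$ to the Grassmannian $\SO(m)/K_i$. It follows that $U\cong\SO(m)\times^{K_i}\pi^{-1}(V')$.

For $(L',L'')\in Y_{\gamma'}\times Y_{\gamma''}$, \eqref{eq:gap} gives $\Hom_\cO(L',L'')\subseteq t\Hom(V',V'')[[t]]$. Let $E$ have fibre
\[
E_{(L',L'')}=t\Hom(V',V'')[[t]]\,/\Hom_\cO(L',L'').
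\]
Its dimension is $\sum_{b\le i<c}(\mu_b-\mu_c-1)=d$. Consider the $K_i$-equivariant map
\[
E\to\pi^{-1}(V'),\qquad (L',L'',\phi)\mapsto
\begin{pmatrix}1&0\\ \phi&1\end{pmatrix}(L'\oplus L'').
\]
If $g(0)V'=V'$, there is a factorisation over $\cO$
\[
g=\begin{pmatrix}1&0\\ \phi&1\end{pmatrix}\begin{pmatrix}g'&0\\0&g''\end{pmatrix}\begin{pmatrix}1&\psi\\0&1\end{pmatrix},
\qquad \phi\equiv0\bmod t,
\]
and the last factor fixes $L_\mu$. Hence the map is surjective. From an image point $L$ we recover $L''=L\cap V''((t))$, the projection $L'$ of $L$ to $V'((t))$, and the class of $\phi$. These are operations of linear algebra of constant rank, so the map is a homeomorphism.

The formula for $\D$ is clear. Since real line bundles are self-dual, $\det E$ is the determinant bundle of the family of lattices $\Hom_\cO(L',L'')$. This family is defined on the product of the two ambient connected components. A real line bundle on this product is determined by its restrictions to the two factors. For fixed $L''$ the family is a sum of $m-i$ copies of the dual of $L'$, and for fixed $L'$ it is a sum of $i$ copies of $L''$. This gives the formula for $\det E$.
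\end{proof}

\subsection{Twisted equivariant cohomology}
Let $\cL_m=\ori(\D^{\otimes(m+1)})$ be the orientation local system with coefficients in $\Bbbk$. It is trivial for odd $m$. For an $\SO(m)$-stable subspace $Y$, and likewise for pairs, put
\[
h_m(Y)=H^*_{\SO(m)}(Y,\cL_m).
\]
This is a module over $B_m=H^*(B\SO(m))$. By \cite[Thm.~15.9]{MS},
\[
B_{2r+1}=\Bbbk[p_1,\dots,p_r],\qquad B_{2r}=\Bbbk[p_1,\dots,p_{r-1},\epsilon],
\]
with $p_j$ the Pontryagin classes and $\epsilon$ the Euler class.

\begin{lem}\label{lem:vanish}
Let $m$ be even.
\begin{itemize}
\item[(i)] If $|\gamma|$ is odd, then $h_m(Y_\gamma)=0$.
\item[(ii)] Fix $j$ and a component of $\Gr_{\GL_m}(\R)$. Then $h^j_m(Y_\lambda)=0$ for all sufficiently large dominant $\lambda$ in that component.
\end{itemize}
\end{lem}

\begin{proof}
(i) The element $-1\in\SO(m)$ acts trivially on $Y_\gamma$, and acts by $(-1)^{|\gamma|}=-1$ on $\D$. It therefore acts by $-1$ on $H^*(Y_\gamma,\cL_m)$. It also acts trivially, since $\SO(m)$ is connected. So this cohomology vanishes, and the Leray--Serre spectral sequence gives $h_m(Y_\gamma)=0$.

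(ii) Let $C$ be the component. Choose lattices $tL_2\subseteq L_1\subset L_2$ with $\dim L_2/L_1=2$, such that the lattices strictly between them lie in $C$. These form an $\R\mathbb P^1$ on which $\D$ is the M\"obius bundle. Hence the double cover $\widetilde C\to C$ defined by $\D$ is connected.

By \S\ref{ss:cells}, $C$ is homotopy equivalent to a connected H-space. Multiplication by a loop that does not lift to a loop in $\widetilde C$ gives a homotopy from $\mathrm{id}_C$ to itself. Its lift joins $\mathrm{id}_{\widetilde C}$ to the deck transformation. The deck transformation thus acts trivially on $H^*(\widetilde C)$, and its $(-1)$-eigenspace $H^*(C,\cL_m)$ is zero.

For large $\lambda$, the complex $Y_\lambda$ contains the $(j+1)$-skeleton of $C$. Then $H^*(Y_\lambda,\cL_m)$ vanishes in degrees at most $j$, and so does $h_m(Y_\lambda)$.
\end{proof}

\begin{thm}\label{thm:even}
For every $m\ge1$ and every almost dominant $\gamma\in\Z^m$, the $B_m$-module $h_m(Y_\gamma)$ is even and free of finite rank.
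\end{thm}

\begin{proof}
All modules below are finitely generated and graded, so projective ones are free. We use induction on $m$. If $\gamma$ allows no step, the claim holds by Lemma \ref{lem:steps}(i); this covers $m=1$. If $m$ is even, we may assume by Lemma \ref{lem:vanish}(i) that $|\gamma|$ is even.

\emph{The relative term of a step.} Consider a step at $i$, and put $T=h_m(Y_\gamma,Y_{\gamma-\alpha_i})$. Lemma \ref{lem:bundle} and the Thom isomorphism give
\[
T^j\cong H^{j-d}_{K_i}(Y_{\gamma'}\times Y_{\gamma''},\cL_m\otimes\ori E).
\]
The same lemma gives $\cL_m\otimes\ori E\cong\cL_i\boxtimes\cL_{m-i}$, since modulo $2$
\[
(m+1)+(m-i)\equiv i+1,\qquad (m+1)+i\equiv(m-i)+1.
\]
This isomorphism is automatically equivariant for the connected group $\SO(i)\times\SO(m-i)$, which has index two in $K_i$. Hence, up to the shift by $d$, the $B_m$-module $T$ is a direct summand of
\[
h_i(Y_{\gamma'})\otimes h_{m-i}(Y_{\gamma''}).
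\]
As $\gamma'$ and $\gamma''$ are almost dominant, this tensor product is even and free over $B_i\otimes B_{m-i}$ by induction.

The polynomial ring $B_i\otimes B_{m-i}$ is finite over $B_m$. If $i(m-i)$ is even, the two rings have the same dimension, so the former is free over the latter. If $i$ and $m-i$ are odd, then $\epsilon$ restricts to zero, and for the same reason $B_i\otimes B_{m-i}$ is free over $B_m/(\epsilon)$.

We now read off the parity of $d$ from \eqref{eq:d}. If both blocks have even size, $d$ is even. If exactly one has even size, $d$ has the parity of the sum of the entries in that block; when this sum is odd, $T=0$ by Lemma \ref{lem:vanish}(i). If both have odd size, $d\equiv|\gamma|+1$ is odd. We conclude:
\begin{itemize}
\item[(a)] if $i(m-i)$ is even, then $T$ is even and free over $B_m$;
\item[(b)] if $i(m-i)$ is odd, then $T$ is odd and free over $B_m/(\epsilon)$.
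\end{itemize}

\emph{Odd $m$.} Every step is of kind (a). By induction on the maximal length of a sequence of steps starting at $\gamma$, we may assume that $h_m(Y_{\gamma-\alpha_i})$ is even and free. The long exact sequence of the pair then reduces to
\begin{equation}\label{eq:ses}
0\to T\to h_m(Y_\gamma)\to h_m(Y_{\gamma-\alpha_i})\to0,
\end{equation}
which proves the claim.

\emph{Even $m$: the odd part vanishes.} Each step gives an exact sequence
\[
T^{\odd}\to h_m^{\odd}(Y_\gamma)\to h_m^{\odd}(Y_{\gamma-\alpha_i})\xrightarrow{\ \partial\ }T^{\mathrm{even}}.
\]
In both cases (a) and (b), $\epsilon$ annihilates $T^\odd$ and acts injectively on $T^{\mathrm{even}}$. The first fact shows, by induction along steps, that $h_m^\odd(Y_\gamma)$ is annihilated by a power of $\epsilon$ for every almost dominant $\gamma$. The second then forces $\partial=0$.

Thus every step induces a surjection on $h^\odd_m$. By Lemma \ref{lem:steps}(ii), for odd $j$ the group $h^j_m(Y_\gamma)$ is a quotient of $h^j_m(Y_\lambda)$ for arbitrarily large $\lambda$. It vanishes by Lemma \ref{lem:vanish}(ii).

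\emph{Even $m$: freeness.} We use induction along steps once more. A step of kind (a) gives \eqref{eq:ses}. Since all the modules $h_m(Y_\gamma)$ are now known to be even, a step of kind (b) gives, up to a shift in the last term,
\[
0\to h_m(Y_\gamma)\to h_m(Y_{\gamma-\alpha_i})\to T\to0.
\]
The middle term is free, and $T$ has projective dimension at most one over $B_m$. Hence $h_m(Y_\gamma)$ is free.
\end{proof}

\subsection{The case of $\PGL_{2n+1}$}

\begin{thm}\label{thm:D}
Let $m=2n+1$, let $\lambda\in\Z^m$ be dominant, and let $C\supseteq Y_\lambda$ be its component. Then $H^*(C,\Z[1/2])\to H^*(Y_\lambda,\Z[1/2])$ is surjective. The target is free of rank $\#\wt(\lambda)^{w_0}$ and concentrated in degrees divisible by four.
\end{thm}

\begin{proof}
By Theorem \ref{thm:even}, $H^*_{\SO(m)}(Y_\lambda,\Bbbk)$ is even and free. The Eilenberg--Moore spectral sequence therefore gives $H^*(Y_\lambda,\Bbbk)=h_m(Y_\lambda)\otimes_{B_m}\Bbbk$, which is even. For dominant $\lambda'\ge\lambda$, Lemma \ref{lem:steps}(ii) and \eqref{eq:ses} show that $H^*(Y_{\lambda'},\Bbbk)\to H^*(Y_\lambda,\Bbbk)$ is surjective.

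This holds for $\Bbbk=\Q$ and for $\Bbbk=\mathbb F_p$ with $p$ odd. By universal coefficients, the cohomology over $\Z[1/2]$ is free and even, and the restriction maps are surjective over $\Z[1/2]$. In any fixed degree, $C$ and $Y_{\lambda'}$ have the same cohomology for large $\lambda'$. This proves the first assertion. The one about degrees follows, because $H^*(C,\Q)=H^*(\Omega(\SU(m)/\SO(m)),\Q)$ is polynomial on generators of degrees $4,8,\dots,4n$.

By evenness, the rank is the Euler characteristic $\chi(Y_\lambda)=\chi(Y_\lambda^S)$, where $S$ is a maximal torus of $\SO(m)$. The weights of $S$ on $\C^m$ are distinct; order them as $y_1,\dots,y_n,0,-y_n,\dots,-y_1$. The $S$-fixed complex lattices of type at most $\lambda$ are the lattices $L_\mu$, $\mu\in\wt(\lambda)$, formed in the corresponding eigenbasis. Complex conjugation reverses the order of the eigenlines. So $L_\mu$ is real exactly when $w_0\mu=\mu$.
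\end{proof}

\section{Coinvariant algebras and fixed loci in all types}\label{sec:coinv}

\subsection{A criterion}

\begin{lem}\label{lem:criterion}
Let $\sigma$ be a holomorphic or antiholomorphic automorphism of $\cG$ of finite order which preserves $X=X_\lambda$. Let $S$ be a maximal compact torus of $\cG^{\sigma\circ}$. Suppose that
\begin{enumerate}
\item the centraliser of $S$ in $\cG$ is a maximal torus;
\item restriction induces an isomorphism $H^*_{\cG}(\pt)_\sigma\cong H^*_{\cG^{\sigma\circ}}(\pt)$;
\item restriction $H^*(X)\to H^*(X^\sigma)$ is surjective.
\end{enumerate}
Then $H^*_{\cG^{\sigma\circ}}(X^\sigma)$ is a free module, and restriction identifies it with $(H^*_{\cG}(X)_\sigma)_\tf$.
\end{lem}

\begin{proof}
Write $P=H^*_{\cG}(\pt)$, $M=H^*_{\cG}(X)$ and $N=H^*_{\cG^{\sigma\circ}}(X^\sigma)$. As $H^*(X)$ is even, $M\to H^*(X)$ is surjective. By (3), so is the composite $M\to N\to H^*(X^\sigma)$. The Leray--Hirsch theorem shows that $N$ is free, with a basis in the image of $M$. By (2), the map $r\colon M_\sigma\to N$ is therefore surjective.

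Let $F$ be the fraction field of $H^*_S(\pt)$, which contains $P_\sigma$. By (1), the set $X^S$ is finite. The localisation theorem gives
\[
M\otimes_PF\cong F^{X^S},\qquad N\otimes_{P_\sigma}F\cong F^{(X^S)^\sigma}.
\]
Since $\sigma$ fixes $S$ pointwise, it acts on $F^{X^S}$ simply by permuting $X^S$. Forming coinvariants commutes with this base change, and the coinvariant ring of $F^{X^S}$ is $F^{(X^S)^\sigma}$. Hence $r\otimes F$ is an isomorphism. So $\ker r$ is torsion, and it contains all torsion because $N$ is free.
\end{proof}

\subsection{Adapted representatives}
A holomorphic or antiholomorphic automorphism $\sigma$ of $\cG$ permutes the simple factors of $\cG_{\mathrm{ad}}$. If the orbit of a factor $H$ has length $\ell$, we call $s=\sigma^\ell|_H$ its \emph{return map}.

\begin{defn}\label{def:adapted}
We call $\sigma$ \emph{adapted} if each return map is, up to isomorphism, one of the following:
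\begin{itemize}
\item[(a)] a pinning-preserving automorphism, other than an outer one in type $A_{2n}$;
\item[(b)] the automorphism $g\mapsto J(g^{\mathsf T})^{-1}J^{-1}$ of $\PGL_{2n+1}$, where $J=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)\oplus(1)$;
\item[(c)] a quasi-anisotropic real structure;
\item[(d)] in type $D_4$, a product $\theta\tau$ of a pinning-preserving automorphism $\theta$ of order three and an anisotropic real structure $\tau$ commuting with it.
\end{itemize}
\end{defn}

The automorphism in (b) has order four and fixed group $\Sp_{2n}$. It is mentioned in \cite[\S4.1]{E1}, following Han and Wen, as an automorphism that preserves no pinning although restriction of invariant polynomials is surjective.

Every inner class contains an adapted element. Indeed, the list meets every inner class of holomorphic or antiholomorphic automorphisms of a simple adjoint group. Composing $\sigma$ with conjugation by an element of $H$ changes the return map of $H$ by that conjugation, and leaves the other orbits alone.

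Quasi-anisotropic real structures are adapted, since their return maps are of kind (c) or trivial. The pinning-preserving automorphisms allowed in \cite[Thm.~C.1]{E1} are adapted as well. The following theorem thus contains both Theorem \ref{A} and the main theorem of \cite{E1}.

\begin{thm}\label{thm:main}
Let $a\in\Out(G)$ have finite order, let $\zeta=\pm1$, and let $\sigma$ be an adapted element of the inner class determined by $(a,\zeta)$. Whenever $\iota=\iota_{a,\zeta}$ is defined on $\M^\lambda(\g)$, restriction induces compatible isomorphisms of graded rings
\[
\C[\g]^G_\iota\cong H^*_{\cG^{\sigma\circ}}(\pt),\qquad
(\M^\lambda(\g)_\iota)_\tf\cong H^*_{\cG^{\sigma\circ}}(X_\lambda^\sigma).
\]
The second ring is a free module over the first.
\end{thm}

\begin{proof}
The automorphism $\sigma$ has finite order on $\cG_{\mathrm{ad}}$ and on the central torus, hence on $\cG$. By Theorem \ref{thm:quote1}(i), it suffices to check conditions (1)--(3) of Lemma \ref{lem:criterion}.

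We first reduce to return maps. Choose one simple factor $H$ in each $\sigma$-orbit, with return map $s$. The Lie algebra of $\cG^{\sigma\circ}$ is the sum of a central part and of the algebras $\operatorname{Lie}(H)^s$, embedded diagonally along the orbits. This reduces (1).

The ring $H^*_{\cG}(\pt)$ is the tensor product of the corresponding rings for the central torus and the simple factors. An orbit contributes $H^*_H(\pt)_s$ to the coinvariants. For the central torus, (2) says that the coinvariants of a linear automorphism on a polynomial ring are the functions on its fixed subspace. This reduces (2).

Finally, $X_\lambda$ is the product of Schubert varieties $X_{\lambda_H}$ of all simple factors. Projection to the chosen factors identifies $X_\lambda^\sigma$ with the product of the $X_{\lambda_H}^s$. This reduces (3). We may now assume $\cG=H$ and $\sigma=s$.

\emph{Conditions (1) and (2).} In cases (a), (c) and (d), $s$ agrees with a pinning-preserving automorphism $\theta$ on an $s$-stable maximal compact subgroup $K$. The group $K^\theta$ is maximal compact in both $H^s$ and $H^\theta$. So (2) is Theorem \ref{thm:quote2}(i), and (1) holds because $\theta$ fixes the sum of the positive coroots.

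In case (b), a maximal torus of $\Sp_{2n}$ has distinct weights on $\C^{2n+1}$, which gives (1). Moreover $s^*c_j=(-1)^jc_j$ for the Chern classes, and $c_2,c_4,\dots,c_{2n}$ restrict to free generators of $H^*_{\Sp_{2n}}(\pt)$. This gives (2).

\emph{Condition (3).} We may assume $X_\lambda^s\ne\emptyset$. In case (d) we have $s^3=\tau$, so $X_\lambda^s$ is the single point $\Gr^\tau$. In the other cases, let $C\supseteq X_\lambda$ be the ambient component. It is enough to show that both maps
\[
H^*(C)\to H^*(C^s)\to H^*(X_\lambda^s)
\]
are surjective.

For the first map, cases (a) and (c) are Theorem \ref{thm:quote2}(ii). In case (b), $s$ acts by $-1$ on $\pi_0(\Gr)=\Z/(2n+1)$, so $C=\Gr_{\SL_{2n+1}}$. View $C$ as the group of based polynomial loops in $\SU(2n+1)$, on which $s$ acts pointwise. Then $C^s=\Gr_{\Sp_{2n}}$, and its inclusion is homotopy equivalent to $\Omega\Sp(n)\to\Omega\SU(2n+1)$. By the statement on Chern classes above, this map is injective on rational homotopy groups. By the Milnor--Moore theorem \cite[Appendix]{MM}, it is injective on rational homology.

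For the second map, note that $X_\lambda^s$ is a subcomplex of the Iwahori cell complex $C^s$. Unless $s$ is the split real structure of $\PGL_{2n+1}$, all cells have even dimension, and surjectivity is immediate. The remaining case is Theorem \ref{thm:D}.
\end{proof}

\begin{cor}\label{cor:so}
Let $\kappa\in\Z^n$ with $\kappa_1\ge\dots\ge\kappa_n\ge0$, and let $\lambda=(\kappa_1,\dots,\kappa_n,0,-\kappa_n,\dots,-\kappa_1)$. If $a$ is the nontrivial outer class and $\iota=\iota_{a,1}$, then
\[
(\M^\lambda(\mathfrak{sl}_{2n+1})_\iota)_\tf\cong\M^\kappa(\mathfrak{so}_{2n+1}).
\]
\end{cor}

\begin{proof}
Take $s$ as in Definition \ref{def:adapted}(b). A dominant coweight $\mu$ of $\Sp_{2n}$ labels an orbit in $X_\lambda^s$ exactly when $\mu_{\le i}\le\kappa_{\le i}$ for all $i\le n$. This is the dominance order on coweights of $\Sp_{2n}$. Hence $X_\lambda^s=\Gr^{\le\kappa}_{\Sp_{2n}}$, and we apply Theorem \ref{thm:main} and \eqref{eq:MA}.
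\end{proof}

For big algebras, the same automorphism leads instead to $\mathfrak{sp}_{2n}$ \cite{Zv}.

\section{Torsion in coinvariant algebras}\label{sec:torsion}

Let $\g$ be simple and $\cG$ adjoint. Let $\sigma$ be a real structure of splitting rank, and put $\iota=\sigma^*$. Fix a component $C$ of $\Gr$ with $C^\sigma\ne\emptyset$.

\subsection{Two ideals}
Let $Y\subseteq C$ be a closed $\sigma$-stable union of orbits $\Gr^\mu$. The kernel of $H^*(C)\to H^*(Y)$ is spanned by the classes dual to the complex cells outside $Y$. Let $I(Y)$ be its image in $H^*(C^\sigma)$. Let $J(Y)$ be the kernel of $H^*(C^\sigma)\to H^*(Y^\sigma)$, which has a basis dual to the real cells outside $Y$. Then $I(Y)\subseteq J(Y)$, and by Theorem \ref{thm:quote2}(ii)
\[
H^*(Y)_\sigma=H^*(C^\sigma)/I(Y),\qquad H^*(Y^\sigma)=H^*(C^\sigma)/J(Y).
\]

\begin{lem}\label{lem:IJ}
Let $X_\lambda\subseteq C$ be $\sigma$-stable.
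\begin{itemize}
\item[(i)] $\M^\lambda(\g)_\iota$ is torsion-free if and only if $I(X_\lambda)=J(X_\lambda)$. Equivalently, $\dim H^*(X_\lambda)_\sigma$ is at most the number of real cells in $X_\lambda$.
\item[(ii)] Let $Y\supseteq X_\lambda$ be as above. Suppose that $Y\setminus X_\lambda$ contains an orbit $\Gr^\kappa$ with $\sigma(\kappa)=\kappa$, and that $f(\kappa)<2f(\mu)$ for all orbits $\Gr^\mu\subseteq Y\setminus X_\lambda$. Then $\M^\lambda(\g)_\iota$ has torsion.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Theorem \ref{thm:main}, the quotient by the torsion submodule is free, so the torsion is a direct summand. By the graded Nakayama lemma, it vanishes exactly when the quotient map is an isomorphism on the fibre over the origin. On this fibre the map is $H^*(X_\lambda)_\sigma\to H^*(X_\lambda^\sigma)$.

(ii) Put $d=f(\kappa)$. By \S\ref{ss:cells}, $Y\setminus X_\lambda$ contains a real cell of dimension $d$, but no complex cell of real dimension $d$. In degree $d$ we therefore have
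\[
I(X_\lambda)^d=I(Y)^d\subseteq J(Y)^d\subsetneq J(X_\lambda)^d.\qedhere
\]
\end{proof}

For $\mathfrak{sl}_n(\mathbb H)$ we have $\g=\mathfrak{sl}_{2n}$ and $\iota=(-1)^{\deg}$. The $\sigma$-fixed coweights are the vectors $\hat\nu=(\nu_1,\nu_1,\dots,\nu_n,\nu_n)$ with $\nu\in\Z^n$. For this, and for the fixed coweights in the other two families, see \cite[App.~A.1]{E1}.

\begin{expl}\label{ex:sl8}
Let $n=4$ and $\lambda=\varpi_2+\varpi_6=(1,1,0,0,0,0,-1,-1)$. Put $\kappa=(1,1,1,1,-1,-1,-1,-1)$ and $Y=X_\kappa$. Then $Y\setminus X_\lambda$ consists of the orbits of $\kappa$ and of $\mu=(1,1,1,0,0,-1,-1,-1)$. We have $f(\kappa)=16$ and $2f(\mu)=18$. So $\M^\lambda(\mathfrak{sl}_8)_\iota$ has torsion, although $\sigma(\lambda)=\lambda$.
\end{expl}

\subsection{The three families}

\begin{thm}\label{thm:torsion}\leavevmode
\begin{itemize}
\item[(i)] For $\mathfrak{sl}_n(\mathbb H)$ and $\lambda=\hat\nu$, the algebra $\M^\lambda(\g)_\iota$ is torsion-free if and only if at most one entry of $\nu$ lies strictly between $\nu_n$ and $\nu_1$.
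\item[(ii)] For $\mathfrak{so}_{2n-1,1}$, $n\ge4$, and $\lambda=k\varpi_1$, it is torsion-free.
\item[(iii)] For $\mathfrak e_{6(-26)}$ and $\lambda=k\varpi_1+l\varpi_6$ with $k+l\ge3$, it has torsion.
\end{itemize}
\end{thm}

The condition in (i) is that of Theorem \ref{C}(i), with $k_j=\nu_j-\nu_{j+1}$.

\begin{proof}
\emph{Existence of torsion.} In (i), suppose that at least two entries lie strictly between $\nu_n$ and $\nu_1$. Let $Y$ be the union of the orbits $\Gr^\mu$ with $|\mu|=|\lambda|$ and all entries in $[\nu_n,\nu_1]$. Since $f(\hat\kappa)=4f(\kappa)$, Lemma \ref{lem:appA} verifies the hypothesis of Lemma \ref{lem:IJ}(ii). In (iii), take $Y=C$ and use Lemma \ref{lem:appE}.

\emph{Absence of torsion in (i).} We first treat the weight $2r\varpi_1$ of $\mathfrak{sl}_{2n}$. The centraliser $\g_e$ has as a basis the matrix powers $q_j=e^j$, $1\le j<2n$, and $\iota(q_j)=(-1)^jq_j$. On $(\C^{2n})^{\otimes2r}\supseteq V^{2r\varpi_1}$, the element $q_j$ acts as $\sum_b e_{(b)}^j$, where $e_{(b)}$ denotes $e$ acting in the $b$-th factor. As $e^{2n}=0$, we have on this space
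\[
\exp\Big(-\sum_{j<2n}q_jz^j/j\Big)=\prod_{b=1}^{2r}(1-e_{(b)}z).
\]
Define $c_j\in\C[q_2,q_4,\dots,q_{2n-2}]$ by $\sum_j c_jw^j=\exp(-\sum_{j<n}q_{2j}w^j/2j)$. By Theorem \ref{thm:quote1}(ii), $H^*(X_{2r\varpi_1})_\sigma$ is a quotient of
\[
R=\C[q_2,\dots,q_{2n-2}]/(c_{r+1},\dots,c_{r+n-1}).
\]

Differentiating the exponential expresses each $c_j$ linearly through the preceding $n-1$ coefficients. So at a common zero of these relations, all $c_j$ with $j>r$ vanish. The exponential is then a polynomial without zeros, which forces all $q_{2j}$ to vanish. Thus $R$ is a finite graded complete intersection, and
\[
\dim R=\prod_{j=1}^{n-1}\frac{r+j}{j}=\binom{r+n-1}{n-1}.
\]
The real cells of $X_{2r\varpi_1}$ are indexed by the $\kappa\in\Z_{\ge0}^n$ with $|\kappa|=r$, and their number is the same. Hence $I=J$ for $X_{2r\varpi_1}$. Dualising the representation gives the same for $X_{2r\varpi_{2n-1}}$.

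Now let $X'$ and $X''$ be the unions of the orbits with $|\mu|=|\lambda|$ and all entries at least $\nu_n$, respectively at most $\nu_1$. These are Schubert varieties of the two kinds just treated, and both contain $X_\lambda$. The hypothesis on $\nu$ says that it is the largest dominant vector of its sum with entries in $[\nu_n,\nu_1]$. So $X_\lambda^\sigma=(X')^\sigma\cap(X'')^\sigma$, and
\[
J(X_\lambda)=J(X')+J(X'')=I(X')+I(X'')\subseteq I(X_\lambda).
\]

\emph{Part (ii).} The real cells of $X_{k\varpi_1}$ are indexed by $j\varpi_1$ with $|j|\le k$ and $j\equiv k\bmod2$. There are $k+1$ of them.

Write $\C^{2n}=\C^{2n-1}\oplus\C w$ orthogonally. Take $e$ regular nilpotent in $\mathfrak{so}_{2n-1}$, and let $v$ span its kernel on $\C^{2n-1}$. Then $\g_e$ has as a basis the matrix powers $e,e^3,\dots,e^{2n-3}$ together with $u=v\wedge w$. In the principal grading, $e$ has degree $1$ and $u$ has degree $n-1$. As matrices, $eu=ue=0$ and $e^{2n-1}=0$, and we may scale $u$ so that $u^2=-e^{2n-2}$. The odd powers of $e$ are negated by $\iota$, so $H^*(X_\lambda)_\sigma$ is generated by the class $\bar u$ of $u$. It suffices to show $\bar u^{k+1}=0$.

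Choose a polynomial $g$ of degree $n-1$ with $g(0)=1$ and $g(z)g(-z)=1-z^{2n-2}$, by selecting one root from each pair of opposite roots. Then $\log g(e)=y-\frac12e^{2n-2}$, where $y$ is a combination of odd powers of $e$. On $\C^{2n}$ we get
\[
\exp(y+u)=\big(g(e)+\tfrac12e^{2n-2}\big)\big(1+u-\tfrac12e^{2n-2}\big)=g(e)+u.
\]
This has no component of degree greater than $n-1$. Hence on $(\C^{2n})^{\otimes k}\supseteq V^{k\varpi_1}$, the operator $\exp(y+u)$ has no component of degree greater than $k(n-1)$. So the component of degree $(k+1)(n-1)$ of the series $\exp(y+u)$, formed in $U(\g_e)$, annihilates $V^{k\varpi_1}$. Its image in the coinvariants is $\bar u^{k+1}/(k+1)!$.
\end{proof}

\appendix
\section{Estimates of cell dimensions}\label{app}

\subsection{The quaternionic case}
For $\mu\in\Z^m$, formula \eqref{eq:f} reads $f(\mu)=\sum_{b<b'}(|\mu_b-\mu_{b'}|-1)_+$. This function is symmetric and convex, hence monotone for the dominance order. We also use the standard criterion for dominant $\mu,\lambda$ of equal sum: $\mu\le\lambda$ if and only if $\sum_b(\mu_b-c)_+\le\sum_b(\lambda_b-c)_+$ for all $c\in\Z$.

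\begin{lem}\label{lem:appA}
Let $\nu\in\Z^n$ be dominant, with at least two entries strictly between $\nu_n$ and $\nu_1$. Call a vector \emph{bounded} if it is dominant with entries in $[\nu_n,\nu_1]$. There is a bounded $\kappa\in\Z^n$ with $|\kappa|=|\nu|$ and $\kappa\not\le\nu$, such that $2f(\kappa)<f(\mu)$ for all bounded $\mu\in\Z^{2n}$ with $|\mu|=|\hat\nu|$ and $\mu\not\le\hat\nu$.
\end{lem}

\begin{proof}
The set of such $\mu$ is finite. It is nonempty, as one sees by moving two intermediate entries of $\hat\nu$ apart. By monotonicity, $f$ attains its minimum on this set at a minimal element $\mu$, and it suffices to treat this $\mu$.

For $c\in\Z$ put $r=\sum_b(\nu_b-c)_+$ and $r'=\sum_b(c-\nu_b)_+$. Choose $c$ with $\sum_b(\mu_b-c)_+>2r$. Since $|\mu|=2|\nu|$, the sum $\sum_b(c-\mu_b)_+$ exceeds $2r'$ by the same amount. Boundedness gives $\nu_n<c<\nu_1$. Moving a unit from an entry above $c$ to an entry below $c$ lowers $\mu$, so minimality gives
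\[
\sum_b(\mu_b-c)_+=2r+1,\qquad\sum_b(c-\mu_b)_+=2r'+1.
\]

Let $p$ and $p'$ be the numbers of entries of $\mu$ above and below $c$. Then
\begin{equation}\label{eq:p}
p\le2r+1\le p(\nu_1-c),\qquad p'\le2r'+1\le p'(c-\nu_n).
\end{equation}
As $r\ge\nu_1-c$ and $r'\ge c-\nu_n$, we have $p,p'\ge3$. Put $u=2r+1-p$ and $u'=2r'+1-p'$. Discarding the pairs of entries on the same side of $c$ gives
\begin{equation}\label{eq:fmu}
f(\mu)\ge pp'+(2n-p)u+(2n-p')u'.
\end{equation}

Suppose that $i,i'$ satisfy
\begin{equation}\label{eq:ii}
i+i'\le n,\qquad i\le r+1\le i(\nu_1-c),\qquad i'\le r'+1\le i'(c-\nu_n).
\end{equation}
Let $\kappa$ have $i$ entries above $c$, as equal as possible, with total excess $r+1$. Let it have $i'$ entries below $c$, as equal as possible, with total deficit $r'+1$, and let its other entries equal $c$. Then $\kappa$ is bounded, $|\kappa|=|\nu|$, $\kappa\not\le\nu$, and
\[
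f(\kappa)=ii'+(n-i)(r+1-i)+(n-i')(r'+1-i').
\]

Set $j=\lceil p/2\rceil$ and $j'=\lceil p'/2\rceil$. Since $p,p'\ge3$, we have $2jj'\le\frac89pp'<pp'$. If $j+j'\le n$, then $(i,i')=(j,j')$ satisfies \eqref{eq:ii} by \eqref{eq:p}. We have $r+1-j=\lceil u/2\rceil\le u$ and $2(n-j)\le2n-p$, and likewise with primes. So \eqref{eq:fmu} gives $2f(\kappa)<f(\mu)$.

Otherwise $p$ and $p'$ are odd, $p+p'=2n$, and $j+j'=n+1$. Then $\mu-\alpha_p$ is bounded, so $\mu-\alpha_p\le\hat\nu$ by minimality. Hence
\[
\sum_{b\le p}(\hat\nu_b-c)\ge2r=\sum_b(\hat\nu_b-c)_+,
\]
which forces $\hat\nu_p\ge c\ge\hat\nu_{p+1}$. Both of these entries equal $\nu_j$, so $\nu_j=c$.

By hypothesis, $\nu$ has another entry strictly between $\nu_n$ and $\nu_1$. By symmetry we may assume that its index is less than $j$. Then $r+1\le(j-1)(\nu_1-c)$, so $(i,i')=(j-1,j')$ satisfies \eqref{eq:ii}. For this choice,
\[
2f(\kappa)=2jj'+j'u+(j-1)u'<pp'+p'u+pu'\le f(\mu).\qedhere
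\]
\end{proof}

\subsection{The case of $E_6$}
We use Bourbaki's numbering, identify roots with coroots, and write $\mu^i$ for the coefficient of $\alpha_i$ in $\mu$.

\begin{lem}\label{lem:appE}
Let $\lambda=k\varpi_1+l\varpi_6$ with $k+l\ge3$. The coset of $\lambda$ modulo the root lattice contains a dominant $\kappa=k'\varpi_1+l'\varpi_6\not\le\lambda$ such that $f(\kappa)<2f(\mu)$ for all dominant $\mu\not\le\lambda$ in this coset.
\end{lem}

\begin{proof}
By the diagram symmetry we may assume $k\ge l$. Choose $k'\in\{0,1\}$ and $l'$ with $k'+2l'=k+2l+3$. Then $\kappa$ lies in the coset of $\lambda$, and $\kappa^6=\lambda^6+2$, so $\kappa\not\le\lambda$. Each of the values $(1,0)$, $(0,1)$, $(1,1)$ of $(\alpha^1,\alpha^6)$ is taken by eight positive roots $\alpha$, and the others give $(0,0)$. Therefore
\[
f(\kappa)=8(l'-1)+8(k'+l'-1)=2D,\qquad D:=4(k+2l+1).
\]

If $\mu\not\le\lambda$, then $\mu^i\ge\lambda^i+1$ for some $i$. Let $d_i$ be the number of roots with $\alpha^i>0$, and let $h_i\varpi_i$ be their sum. Keeping only these roots in \eqref{eq:f} gives
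\begin{equation}\label{eq:E6}
f(\mu)\ge h_i\mu^i-d_i\ge h_i(\lambda^i+1)-d_i .
\end{equation}
The values are as follows.
\[
\begin{array}{c|c|c|c|c}
i&3\lambda^i&h_i&d_i&h_i(\lambda^i+1)-d_i-D\\\hline
1&4k+2l&12&16&12k-8\\
2&3k+3l&11&21&7k+3l-14\\
3&5k+4l&9&25&11k+4l-20\\
4&6k+6l&7&29&10k+6l-26\\
5&4k+5l&9&25&8k+7l-20\\
6&2k+4l&12&16&4k+8l-8
\end{array}
\]
For $k\ge l$ and $k+l\ge3$ the last column is positive, except that it vanishes for $i=4$ and $(k,l)=(2,1)$.

In that case, equality throughout \eqref{eq:E6} would require $\mu^4=7$ and $\langle\alpha_4,\mu\rangle\ge1$. Then $\mu-\varpi_4$ would be dominant with $\alpha_4$-coefficient $1$. This is impossible, because every fundamental weight has $\alpha_4$-coefficient at least $2$. So $f(\mu)>D$ in all cases.
\end{proof}

\end{document}
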